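\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ul}{U_{\mathfrak{l}}}
\newcommand{\Up}{U_{\mathfrak{p}}}
\newcommand{\Upb}{U_{\bar{\mathfrak{p}}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\Te}{T^{\varepsilon}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
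\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Differential forms and the Bernstein-Gelfand-Gelfand double complex
for arbitrary quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every quantized flag manifold is shown to carry a finite dimensional covariant
differential calculus which is homotopy equivalent to the locally finite dual
of a Bernstein-Gelfand-Gelfand double complex. Its cohomology ring is that of
the classical flag manifold. The flag manifolds admitting a bigraded calculus
of finite order and of classical size are classified.
\end{abstract}

\section{Introduction}
The coordinate algebra $\B=\C_q[G/L_S]$ of a quantized flag manifold is defined
in the same way for all parabolic subgroups $P_S$ of a simple group $G$. So are
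its homogeneous vector bundles and the Bernstein-Gelfand-Gelfand (BGG)
resolution. The theory of differential forms, in the sense of
S.L.~Woronowicz \cite{Wo}, is much less uniform. If $\g/\p_S$ is irreducible,
I.~Heckenberger and S.~Kolb constructed a $q$-analog of the de Rham complex over
$\B$ \cite{HK06} and identified it with the locally finite dual of a double
complex built from BGG resolutions \cite[Theorem 7.14]{HK}. For all other flag
manifolds the BGG resolution contains operators of higher order, and such an
identification fails already for $q=1$.

Here we determine what becomes of this theorem when irreducibility is dropped.
For any $\g$, any $S$, and any $q\in\C^\times$ which is not a root of unity, we
define the BGG double complex and its locally finite dual $\Omega^{\ast,\ast}$,
and we prove the following.
\begin{itemize}
\item There is a finite dimensional bigraded covariant differential calculus
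$\Gamma^{\ast,\ast}$ over $\B$ with a surjection of double complexes
$\Gamma^{\ast,\ast}\to\Omega^{\ast,\ast}$ which is a homotopy equivalence of
total complexes. It is bijective exactly in the irreducible case, where it is
the isomorphism of Heckenberger and Kolb (Theorem \ref{main}).
\item The cohomology of $\Gamma$ is isomorphic to $H^\ast(G/P_S,\C)$ as a
graded algebra (Theorem \ref{cohomology}).
\item A bigraded covariant calculus of finite order and of classical size exists
if and only if one of the following holds (Theorem \ref{classification}).
\begin{enumerate}
\item[(L1)] $\g$ is of type $A$.
\item[(L2)] There are at most two simple roots outside $S$, and each has
coefficient one in the highest root.
\item[(L3)] $\g$ is of type $C_\ell$, $\ell\ge2$, and $\alpha_1$ is the only
simple root outside $S$.
\end{enumerate}
In these cases the calculus can be chosen to be homotopy equivalent to $\Omega$
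and to have the classical Hodge numbers and cohomology ring.
\end{itemize}
Thus one cannot ask for classical size in the first statement. In particular, a
full flag manifold has such a de Rham double complex only in type $A$. The words
``finite order'' mean that the differential is given by elements of $U_q(\g)$,
as it is for every locally finite dual of the kind studied in \cite{HK}. The
nonexistence statement says nothing about calculi lacking this property or the
bigrading. We do not discuss $\ast$-structures.

Beyond the irreducible case, R.~\'O Buachalla and P.~Somberg \cite{OS}
constructed the antiholomorphic forms on the full flag manifolds of type $A$,
and A.~Carotenuto, \'O Buachalla, and J.~Razzaq \cite{COR} obtained the whole de
Rham complex for $\mathfrak{sl}_3$. Carotenuto, C.~Hohlweg, and P.~Papi
\cite{CHP} showed that Lusztig's root vectors span a quantum tangent space
precisely for the reduced words coming from chains of cominuscule quotients.
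Such chains also underlie our examples of types (L1) and (L2). Our obstructions
apply to all tangent spaces in $U_q(\g)$. They use forms of type $(1,1)$, so
they do not conflict with the existence of purely holomorphic calculi in other
types. Differential graded coalgebras predual to calculi are studied by
J.~Benner \cite{Be}, who leaves open their precise relation to BGG resolutions.
The cases (L1) and (L2) are exactly the ``good orbits'' which J.~Donin,
D.~Gurevich, and S.~Shnider \cite{DGS} found in a different quantization
problem.

In the irreducible case, the relation between holomorphic forms and the BGG
resolution was also established in \cite{SSV}. T.~Tanisaki \cite{Ta} recently
determined the Dolbeault cohomology of equivariant vector bundles, and
nonvanishing of the even de Rham cohomology for $q$ near $1$ is proved in
\cite{DOS}. The determination of the cohomology ring appears to be new even in
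this case.

Rank two shows the possible phenomena. For $\g=\mathfrak{sl}_3$ and
$S=\emptyset$ the modules $\Omega^{a,0}$ have ranks $1,2,2,1$, and the middle
differential is of second order. Adjoining the root vector $(\ad F_1)F_2$ to
$F_1$ and $F_2$ gives a calculus with ranks $1,3,3,1$. For $\g=\mathfrak{sp}_4$
both maximal parabolics occur in our list. For the Borel subalgebra, however,
no choice of four root vectors is compatible with the forms of type $(1,1)$.

The paper is arranged as follows. Section \ref{prel} collects known material. In
Section \ref{induced} we observe that the double complex of \cite{HK} is the
tensor product of the BGG resolution and its opposite, which makes sense for
all $S$. In Section \ref{resolutions} each factor is replaced by a resolution
which is a coalgebra. The tools are a relative bar complex and ideas of
J.~Backelin \cite{Ba} and S.~Priddy \cite{Pr}. Section \ref{ext} computes a
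relative $\Ext$ algebra by means of operators modeled on those of D.~Eisenbud
\cite{Ei}. Section \ref{obstructions} contains the obstructions to classical
size. The three theorems are deduced in Section \ref{forms}, and an appendix
lists the notation.

\section{Preliminaries}\label{prel}
\subsection{Notations}\label{notations}
Let $\g$ be a complex simple Lie algebra with simple roots
$\pi=\{\alpha_1,\dots,\alpha_\ell\}$, numbered as in Bourbaki. Let $R^+$ be the
set of positive roots, $\theta$ the highest root, and $W$ the Weyl group with
length function $l$ and shifted action $w.\mu=w(\mu+\rho)-\rho$. We write
$w\to w'$ if $w=s_\beta w'$ for some $\beta\in R^+$ and $l(w)=l(w')+1$. All
weights are integral, and the invariant form is scaled to take integer values on
them.

Fix $S\subsetneq\pi$ and call the simple roots outside $S$ \emph{marked}. Put
\[
 \Psi=R^+\setminus\Z S,\qquad n=|\Psi|,\qquad
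 W^S=\{w\in W\mid w^{-1}S\subset R^+\}.
\]
For $\beta$ in the root lattice let $\deg\beta$ be the sum of the coefficients
of the marked roots. Thus $G/P_S$ is irreducible if and only if $\deg\theta=1$.

Let $q\in\C^\times$ be not a root of unity. We take $U=U_q(\g)$ as in
\cite{HK}, with counit $\vep$, antipode $\kappa$, adjoint action
$(\ad u)x=u_{(1)}x\kappa(u_{(2)})$, and
\[
 \Delta K_i=K_i\ot K_i,\quad \Delta E_i=E_i\ot K_i+1\ot E_i,\quad
 \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i .
\]
The subalgebras generated by the $E_i$, the $F_i$, and the $K_i^{\pm1}$ are
$U^+$, $U^-$, and $U^0$. Let $\Ul$, $\Up\supset U^+$, and $\Upb\supset U^-$ be
the Hopf subalgebras belonging to the Levi factor $\mathfrak{l}_S$, to $\p_S$,
and to the opposite parabolic. The finite dimensional simple modules of highest
weight $\lambda$ over $U$ and $\Ul$ are denoted by $L(\lambda)$ and
$M(\lambda)$, respectively. Finite dimensional weight modules are semisimple,
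and the simple ones have the classical characters.

\subsection{Nilpotent subalgebras and skew derivations}\label{nilpotent}
Let $V\subset U^-$ be the algebra generated by the spaces
$(\ad\Ul)F_i\cong M(-\alpha_i)$, $\alpha_i\notin S$. By
\cite[Section 3.2]{HK} multiplication gives isomorphisms
\begin{equation}\label{triang}
 V\ot(U^-\cap\Ul)\cong U^-,\qquad V\ot\Ul\cong\Upb,\qquad V\ot\Up\cong U .
\end{equation}
Hence $V$ is a domain with character $\prod_{\beta\in\Psi}(1-e^{-\beta})^{-1}$.
If $y\in U^-$ has weight $-\beta$, we write $|y|=\beta$ and call $\deg\beta$ the
degree of $y$. This grades $V=\bigoplus_{d\ge0}V_d$ by finite dimensional
$\ad\Ul$-modules. Put $V^+=\bigoplus_{d\ge1}V_d$. For $T\subset V^+$ put
$\Te=\C1\oplus T$. For $x\in(\ad\Ul)F_i$ one has
\begin{equation}\label{copgen}
 \Delta x\in x\ot1+\Ul\ot(\ad\Ul)F_i,
\end{equation}
and therefore
\begin{equation}\label{copV}
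 \Delta v\in v\ot1+\sum_{j=1}^dV_{d-j}\Ul\ot V_j\qquad(v\in V_d).
\end{equation}

The assignment $K_i\mapsto K_i$, $F_i\mapsto E_iK_i^{-1}$, $E_i\mapsto K_iF_i$
is a Hopf algebra isomorphism $U_{q^{-1}}(\g)\to U$. It exchanges the two
parabolic subalgebras and changes the sign of weights. Any construction for
$q^{-1}$ thus has a \emph{mirror image} for $q$, which we mark with a bar. In
particular one obtains $\bar V\subset\Up$, and $U\cong V\ot\bar V\ot\Ul$.

We recall the skew derivations $r_i,r_i'$ of $U^-$, see
\cite[Chapters 6 and 8]{Ja}. They are defined by $r_i(F_j)=r'_i(F_j)=\delta_{ij}$
and
\begin{align*}
 r_i(yy')&=y\,r_i(y')+q^{(\alpha_i,|y'|)}r_i(y)\,y',\\
 r'_i(yy')&=r'_i(y)\,y'+q^{(\alpha_i,|y|)}y\,r'_i(y').
\end{align*}
Each $r_i$ commutes with each $r_j'$. Only the scalars are killed by all $r_i$,
and the same holds for the $r_i'$. The part of $\Delta y$ whose second factor
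has weight $-\alpha_i$ is $r_i(y)K_i^{-1}\ot F_i$. The part whose first factor
has weight $-\alpha_i$ is $F_iK\ot r_i'(y)$ with $K$ group-like. With
$q_i=q^{(\alpha_i,\alpha_i)/2}$ one has
\begin{equation}\label{comm}
 (q_i-q_i^{-1})[E_i,y]=K_ir_i'(y)-r_i(y)K_i^{-1}.
\end{equation}

For a word $\mathbf i=i_1\dots i_k$ of weight $|y|$ put
$y[\mathbf i]=r'_{i_k}\cdots r'_{i_1}(y)\in\C$. These coefficients determine
$y$, and following M.~Rosso \cite{Ro} we write
$y=\sum y[\mathbf i]\,[\mathbf i]$. Then $r_i'$ removes an initial letter $i$
and $r_i$ removes a final letter $i$. Moreover,
\begin{equation}\label{shuffle}
 (yy')[\mathbf i]=\sum q^{e}\,y[\mathbf j]\,y'[\mathbf j'].
\end{equation}
The sum runs over all splittings of $\mathbf i$ into complementary subwords
$\mathbf j,\mathbf j'$, and $e$ is the sum of $(\alpha_a,\alpha_b)$ over all
pairs in which a letter $b$ of $\mathbf j'$ precedes a letter $a$ of
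$\mathbf j$.

\begin{lemma}\label{derivations}
\begin{enumerate}
\item[(i)] $V=\bigcap_{\alpha_i\in S}\ker r_i$, and $r_i'(V)\subset V$ for all
$i$.
\item[(ii)] Let $Y\subset U^-$ be spanned by weight vectors. If $Y$ is stable
under all $r_i$, then $\Delta Y\subset YU^0\ot U$. If $Y$ is stable under all
$r_i'$, then $\Delta Y\subset U\ot Y$.
\item[(iii)] Let $y,y'\in U^-$ be nonzero weight vectors with $yy'=c\,y'y$. Let
$a,b$ be maximal such that $\tilde y=r_i^a(y)$ and $\tilde y'=r_i^b(y')$ are
nonzero. Then
\[
 \tilde y\tilde y'=c\,q^{b(\alpha_i,|y|)-a(\alpha_i,|y'|)}\,\tilde y'\tilde y .
\]
For $r_i'$ in place of $r_i$ the same holds with the opposite exponent.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) By (\ref{copV}) the space $V$ is stable under $r_i'$ and is killed by $r_i$
for $\alpha_i\in S$. Conversely, write $y=\sum v_ju_j$ with linearly independent
$v_j\in V$ and $u_j\in U^-\cap\Ul$. Then $r_i(y)=\sum v_jr_i(u_j)$ for
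$\alpha_i\in S$. If all of these vanish, the $u_j$ are scalars.

(ii) Up to factors in $U^0$, the coefficient of a word in the second (first)
tensor factor of $\Delta y$ is obtained from $y$ by iterating the $r_i$ (the
$r_i'$).

(iii) The $q$-binomial theorem with $p=q^{(\alpha_i,\alpha_i)}$ gives
\[
 r_i^{a+b}(yy')=\binom{a+b}{a}_{\!p}\,
 q^{a(\alpha_i,|y'|-b\alpha_i)}\,\tilde y\tilde y'.
\]
The Gaussian coefficient is nonzero and symmetric in $a$ and $b$. Compare with
the same formula for $y'y$. The case of $r_i'$ is symmetric.
\end{pf}

\subsection{The Bernstein-Gelfand-Gelfand resolution}\label{BGG}
Put $Z(\lambda)=U\ot_{\Up}M(\lambda)$ and
$\bar Z(\lambda)=U\ot_{\Upb}M(\lambda)^\ast$. The modules $Z=Z(0)$ and
$\bar Z=\bar Z(0)$ are $U$-module coalgebras with group-like generators $v_0$
and $\bar v_0$. For dominant $\mu$ the module $L(\mu)$ has a resolution
$(C_\ast(\mu),\delta)$ with
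\[
 C_k(\mu)=\bigoplus_{w\in W^S,\ l(w)=k}Z(w.\mu),
\]
see \cite{HK07} and \cite[Section 4.2]{HK}. It is built from embeddings of
ordinary Verma modules. We will use the underlying fact that for $S=\emptyset$
\begin{equation}\label{Verma}
 \dim\Hom_U(Z(s_\beta w.\mu),Z(w.\mu))=1\qquad\text{if }l(s_\beta w)>l(w),
\end{equation}
cf.\ \cite[4.4]{Jo}, \cite{HK07}. Write $C_\ast=C_\ast(0)$. On highest weight
vectors one has
\[
 \delta v_w=\sum_{w'\in W^S,\ w\to w'}y_{w,w'}v_{w'}
\]
with nonzero elements $y_{w,w'}\in U^-$ which do not depend on $S$.

Twisting by the automorphism $\eta$ which exchanges $E_i$ and $F_i$ and inverts
$K_i$ gives a resolution $\bar C_\ast(\mu)$ of $L(\mu)^\ast$ by the modules
$\bar Z(w.\mu)$. It is also the mirror image of a BGG resolution for $q^{-1}$.
For $\mu=0$ its differential is given on lowest weight vectors $\xi_w$ by the
elements $x_{w,w'}=\eta(y_{w,w'})$.

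Write $C_k=V\ot M_k$, where $M_k$ is the sum of the $M(w.0)$ with $l(w)=k$, and
define
\[
 m=\max\{\deg(w'.0-w.0)\mid w,w'\in W^S,\ w\to w'\},\qquad
 N=\sum_{\beta\in\Psi}\deg\beta .
\]

\begin{lemma}\label{tor}
One has $\delta(1\ot M_k)\subset(V_1\oplus\dots\oplus V_m)\ot M_{k-1}$ and
$\Tor_k^V(\C,\C)\cong M_k$. For $k\ge1$ this space lies in degrees at most
$\min(N,1+(k-1)m)$. Moreover, $m=1$ if and only if $G/P_S$ is irreducible.
\end{lemma}
\begin{pf}
If $w=s_\beta w'\to w'$ in $W^S$, then $\beta\in\Psi$, and $w'.0-w.0$ is a
positive multiple of $\beta$. This gives the first two claims. Any $w\in W^S$ of
length $k\ge1$ is joined to a simple reflection by $k-1$ arrows in $W^S$, and
$-w.0$ is a sum of $k$ distinct roots in $\Psi$. This gives the bounds, and it
gives $m=1$ in the irreducible case. If $m=1$, the longest element of $W^S$
yields $N\le n$, so $\deg\theta=1$.
\end{pf}

\section{Induced modules and their locally finite duals}\label{induced}
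\subsection{The double complex}
Let $\cM_S$ be the category of $U$-modules which are sums of finite dimensional
weight modules over $\Ul$. It is closed under tensor products. For a
$\Ul$-module $E$ put $I(E)=U\ot_{\Ul}E$. If $E$ is a finite dimensional weight
module, then $I(E)\cong V\ot\bar V\ot E$ belongs to $\cM_S$, and it is
projective by Frobenius reciprocity. Let $\cU=I(\C)$. This is a quotient
coalgebra of $U$.

\begin{lemma}\label{tensor}
For any $\Up$-module $E$ and any $\Upb$-module $\bar E$ the canonical map
\[
 I(E\ot\bar E)\to(U\ot_{\Up}E)\ot(U\ot_{\Upb}\bar E)
\]
is an isomorphism. The same holds with the two factors interchanged.
\end{lemma}
\begin{pf}
By (\ref{triang}) and its mirror image, $Y=U\ot_{\Upb}\bar E$ restricts to the
$\Up$-module $\Up\ot_{\Ul}\bar E$. The tensor identity for induced modules
holds on both sides because the antipode is bijective. It gives
\[
 (U\ot_{\Up}E)\ot Y\cong U\ot_{\Up}(E\ot Y)\cong
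 U\ot_{\Up}\Up\ot_{\Ul}(E\ot\bar E).
\]
The other order is treated in the same way.
\end{pf}

We call $C_\ast\ot\bar C_\ast$ the \emph{BGG double complex}. Its rows and
columns are exact in positive degrees. By the lemma its total complex is a
projective resolution of $\C$ in $\cM_S$. The summand
$Z(w_1.0)\ot\bar Z(w_2.0)\cong I(M(w_1.0)\ot M(w_2.0)^\ast)$ is generated by
$g_{w_1,w_2}=v_{w_1}\ot\xi_{w_2}$. For $y\in U^-$, $x\in U^+$, and any vector
$z$ one has
\begin{equation}\label{extremal}
 y(z\ot\xi)=yz\ot\xi,\qquad x(v\ot z)=v\ot xz
\end{equation}
whenever all $F_i$ kill $\xi$ and all $E_i$ kill $v$. Hence
\begin{equation}\label{doublediff}
 \delta g_{w_1,w_2}=\sum_{w_1\to w_1'}y_{w_1,w_1'}\,g_{w_1',w_2}
 +(-1)^{l(w_1)}\sum_{w_2\to w_2'}x_{w_2,w_2'}\,g_{w_1,w_2'} .
\end{equation}
In the irreducible case this is the double complex of \cite[Section 7.4]{HK}.

\subsection{Locally finite duals and differential calculi}\label{duals}
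For $Y\in\cM_S$ let $Y^\circ$ be the space of functionals on $Y$ which generate
a finite dimensional right $U$-module. Thus
\begin{equation}\label{PW}
 Y^\circ\cong\bigoplus_\lambda L(\lambda)^\ast\ot\Hom_U(Y,L(\lambda)),
\end{equation}
and $Y^\circ$ is a left $\C_q[G]$-comodule. Define
\[
 \B=\cU^\circ=\C_q[G/L_S],\qquad \B^+=\B\cap\ker\vep,\qquad
 \Omega^{a,b}=(C_a\ot\bar C_b)^\circ .
\]
Let $E$ be a finite dimensional weight module over $\Ul$. Then $I(E)^\circ$ is a
covariant left $\B$-module via
\begin{equation}\label{leftmodule}
 (bf)(u\ot e)=b(u_{(1)})f(u_{(2)}\ot e).
\end{equation}
Restriction to $1\ot E$ identifies $I(E)^\circ/\B^+I(E)^\circ$ with $E^\ast$
\cite[Proposition 6.5]{HK}. By Takeuchi's equivalence \cite[Theorem 6.2]{HK}, a
covariant submodule which maps onto $E^\ast$ is all of $I(E)^\circ$. Both
results are stated there for arbitrary $S$.

\begin{lemma}\label{separates}
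The space $I(E)^\circ$ separates the points of $I(E)$.
\end{lemma}
\begin{pf}
By \cite[Lemma 2.1]{HK} one can embed $E$ in a finite dimensional $U$-module
$Y$, and then $I(E)\subset I(Y)\cong\cU\ot Y$. It therefore suffices to treat
$\cU$. Let $\lambda$ be $d$ times the sum of the fundamental weights of the
marked roots. Lemma \ref{tensor} gives $\cU\cong Z(\lambda)\ot\bar Z(\lambda)$.
This isomorphism sends $V_{\le d}\bar V_{\le d}\cdot1$ into
$V_{\le d}v\ot\bar V_{\le d}\xi$, where $v$ and $\xi$ are the generators. The
latter space injects into $L(\lambda)\ot L(\lambda)^\ast$, because the kernel of
$Z(\lambda)\to L(\lambda)$ is generated by the singular vectors $F_i^{d+1}v$,
$\alpha_i\notin S$. As $d$ is arbitrary, the claim follows.
\end{pf}

A \emph{covariant differential calculus} is a differential graded
$\C_q[G]$-comodule algebra $(\Gamma,\dif)$ with $\Gamma^0=\B$ which is generated
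by $\B$ and $\dif\B$. For a covariant left $\B$-module $\Theta$ put
$\Theta^\flat=(\Theta/\B^+\Theta)^\ast$. This is a left $\Ul$-module. The
calculus is \emph{finite dimensional} if $\dim\Gamma^\flat<\infty$. Its
\emph{quantum tangent space} is $(\Gamma^1)^\flat$, embedded in $\B^\ast$ by
composition with $\dif$.

\begin{definition}\label{classical}
A covariant differential calculus is of \emph{finite order} if its quantum
tangent space lies in $\cU\subset\B^\ast$. It is \emph{bigraded} if it has an
algebra bigrading $\Gamma^k=\bigoplus_{a+b=k}\Gamma^{a,b}$, $a,b\ge0$, by
subcomodules such that $\dif=\partial+\bar\partial$ with $\partial$ and
$\bar\partial$ of bidegrees $(1,0)$ and $(0,1)$. It is then of \emph{classical
size} if each $(\Gamma^{a,b})^\flat$ has the character of
$\bigwedge^a(\g/\p_S)\ot\bigwedge^b(\g/\p_S)^\ast$.
\end{definition}

\section{Resolutions by module coalgebras}\label{resolutions}
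\subsection{The relative bar complex}
Let $B_\ast$ be the normalized bar resolution of $\C$ relative to $\Up$. Thus
\[
 B_k=U\ot_{\Up}\underbrace{(U/\Up)\ot_{\Up}\dots\ot_{\Up}(U/\Up)}_{k}
 \ot_{\Up}\C\;\cong\;V\ot(V^+)^{\ot k}.
\]
Its elements are written $u_0[u_1|\dots|u_k]$, and its differential is $\delta$.
As a complex of $V$-modules it is the normalized bar resolution over $V$. The
contracting homotopy $h(u_0[u_1|\dots|u_k])=[u_0|u_1|\dots|u_k]$ is
$\Up$-linear. The Alexander--Whitney formula
\begin{multline}\label{AW}
 \Delta(u_0[u_1|\dots|u_k])\\=\sum_{i=0}^k
 u_{0(1)}[u_{1(1)}|\dots|u_{i(1)}]\ot
 u_{0(2)}u_{1(2)}\cdots u_{i(2)}[u_{i+1}|\dots|u_k]
\end{multline}
makes $B_\ast$ a differential graded $U$-module coalgebra. To see this, identify
the unnormalized complex with $Z^{\ot(k+1)}$ by
\[
 u_0[u_1|\dots|u_k]\mapsto u_0(v_0\ot u_1(v_0\ot\cdots\ot u_kv_0)\cdots).
\]
Then $\delta$ is the alternating sum of the counits of the factors, and the
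$i$-th term of (\ref{AW}) is the coproduct of the $i$-th factor. The coalgebra
identities are immediate in this form, and (\ref{AW}) shows that the degenerate
elements form a coideal.

\begin{definition}
Let $T$ be a finite dimensional $\ad\Ul$-module with $V_1\subset T\subset V^+$.
Let $\Lambda_k(T)\subset T^{\ot k}$ consist of the tensors which are mapped into
$T^{\ot(k-1)}$ by each multiplication of two adjacent factors. Thus
$\Lambda_0(T)=\C$ and $\Lambda_1(T)=T$. We call $T$ \emph{admissible} if
$\Te\Up$ is a left $\Up$-module and a right coideal of $U$. We call $T$
\emph{Koszul} if the subcomplex $V\ot\Lambda_\ast(T)$ of $B_\ast$ is a resolution
of $\C$.
\end{definition}

Note that $V\ot\Lambda_\ast(T)$ is the largest subcomplex of $B_\ast$ contained
in $V\ot T^{\ot\ast}$. Indeed, projecting one bar entry of $\delta x$ to $V/T$
isolates one of the multiplications.

\begin{lemma}\label{admissible}
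If $T$ is $\ad\Ul$-stable, contains $V_1$, and satisfies
$V_{\le d-1}\subset\Te\subset V_{\le d}$ for some $d$, then $T$ is admissible.
\end{lemma}
\begin{pf}
One has $\Ul T\subset T\Ul$. By (\ref{comm}) one has
$[E_i,T]\subset V_{\le d-1}\Ul$ for $\alpha_i\notin S$. The coideal property
follows from (\ref{copV}).
\end{pf}

\begin{proposition}\label{coalgebra}
Let $T$ be admissible and Koszul, and let $\Lambda_k$ be the part of
$\Lambda_k(T)$ of total degree at most $N$. Then $1\ot\Lambda_k$ is a
$\Up$-submodule of $B_k$, and
\[
 D_k(T):=V\ot\Lambda_k\cong U\ot_{\Up}\Lambda_k
\]
defines a differential graded $U$-module subcoalgebra of $B_\ast$ which is a
resolution of $\C$.
\end{proposition}
\begin{pf}
By Lemma \ref{admissible} each space
$\Te_{\le d}\Up=\Te\Up\cap V_{\le d}\Up$ is a $\Up$-bimodule and a right
coideal. Let $X_k$ be spanned by the elements $u_0[u_1|\dots|u_k]$ with
$u_i\in\Te_{\le d_i}\Up$ for $i\ge1$ and $\sum d_i\le N$. This is a
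$U$-submodule, and $X_\ast$ is a subcoalgebra by (\ref{AW}). Moving factors in
$\Up$ to the right shows that $X_k=V\ot(T^{\ot k})_{\le N}$.

Hence $D=D_\ast(T)$ equals $X\cap\delta^{-1}X$, and it is a subcomplex of
$U$-modules. Let $x\in D$ and let $p:B\to B/X$ be the projection. Since
$\Delta x$ and $\Delta\delta x$ lie in $X\ot X$, one has
$(p\delta\ot\id)\Delta x=(p\ot\id)\Delta\delta x=0$. Thus $\Delta x\in D\ot X$.
Symmetrically $\Delta x\in X\ot D$, so $D$ is a subcoalgebra. For $k\ge1$ the
space $1\ot\Lambda_k=D_k\cap h(B_{k-1})$ is $\Up$-stable, and $D_k$ is induced
from it by (\ref{triang}).

As $T$ is Koszul, the complex $\Lambda_\ast(T)=\C\ot_V(V\ot\Lambda_\ast(T))$
computes $\Tor^V(\C,\C)$. By Lemma \ref{tor} its homogeneous component
$\Lambda_\ast(T)_d$ is exact for $d>N$. The quotient $(V\ot\Lambda_\ast(T))/D$
has an exhaustive increasing filtration with subquotients
$V\ot\Lambda_\ast(T)_d$, $d>N$. It is therefore exact.
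\end{pf}

\subsection{A Koszul subspace for arbitrary $S$}\label{general}
Put $T_S=V_1\oplus\dots\oplus V_m$. It is admissible by Lemma \ref{admissible}.
The next proof adapts Backelin's theorem on Veronese subalgebras, see \cite{Ba}
and \cite[Chapter 3]{PP}.

\begin{lemma}\label{Backelin}
The subspace $T_S$ is Koszul.
\end{lemma}
\begin{pf}
Let $A=V[t]$ with $t$ central of degree one. By Lemma \ref{tor} and the
K\"unneth formula, $\Tor^A_{k+1}(\C,\C)$ lies in degrees at most $1+km$ for all
$k\ge0$. Call a nonnegatively graded $A$-module $Y$ with finite dimensional
components \emph{tame} if $\Tor_k^A(\C,Y)$ lies in degrees at most $km$ for all
$k\ge0$.

A tame module $Y$ is generated by $Y_0$. Let $Y'$ be the kernel of
$A\ot Y_0\to Y$. Then $\Tor_k^A(\C,Y')$ lies in degrees at most $(k+1)m$. So
does $\Tor^A_{k+1}(\C,Y'/Y'_{\ge m})$, because $Y'/Y'_{\ge m}$ is an iterated
extension of trivial modules of degree at most $m-1$. Hence $Y'_{\ge m}$, with
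its grading lowered by $m$, is tame. Starting from the tame module
$Y^0=A\ot_V\C$, this procedure gives tame modules $Y^1,Y^2,\dots$ without
$t$-torsion.

The functor $Y\mapsto Y/(t-1)Y$ is exact on graded modules and kills those of
finite dimension. It is injective on each component of a module without
$t$-torsion, and it identifies $A_m$ with $V_{\le m}$. With
$J^k=Y^k/(t-1)Y^k$ we obtain $J^0=\C$ and exact sequences
\[
 0\to J^{k+1}\to V\ot Y_0^k\to J^k\to0,\qquad
 Y_0^{k+1}=J^{k+1}\cap(V_{\le m}\ot Y_0^k).
\]
On the other hand, $\delta$ maps $1\ot\Lambda_{k+1}(T_S)$ bijectively onto the
space of cycles in $V_{\le m}\ot\Lambda_k(T_S)$, with inverse $h$. (For $k=0$ a
cycle is an element of $V^+$.) By induction on $k$, the resolution
$V\ot Y_0^\ast$ is therefore isomorphic to $V\ot\Lambda_\ast(T_S)$.
\end{pf}

\begin{lemma}\label{comparison}
There is a morphism $\phi:C_\ast\to D_\ast(T_S)$ of complexes of $U$-modules
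with $\phi_0=\id$ which is induced by injective $\Up$-module maps
$M_k\to\Lambda_k$. It is bijective if and only if $G/P_S$ is irreducible.
\end{lemma}
\begin{pf}
Since $h$ is $\Up$-linear, the formula
$\phi_k(u\ot e)=u\,h\phi_{k-1}\delta(1\ot e)$ recursively defines a morphism
$C_\ast\to B_\ast$. By Lemma \ref{tor} and induction, $\phi_k(1\ot M_k)$ lies in
$1\ot(T_S^{\ot k})_{\le N}$. So the image of $\phi$ is a subcomplex of the space
$X$ from the proof of Proposition \ref{coalgebra}, and hence it lies in
$D_\ast(T_S)$. Both complexes are $V$-free resolutions of $\C$. The map
$M_\ast\to\Lambda_\ast$ is therefore an isomorphism on homology. It is injective
because $M_\ast$ has zero differential.

If $m=1$, then $\Lambda_k$ lies in degree $k$. So $\Lambda_\ast$ has zero
differential too, and $\phi$ is bijective. If $m>1$, then $\Lambda_1=T_S$ is
larger than $M_1\cong V_1$.
\end{pf}

\subsection{Koszul subspaces of classical size}
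\begin{lemma}\label{Priddy}
Let $T\subset V$ be $\ad\Ul$-stable with the character of $\g/\p_S$. Assume that
$T$ has a basis of weight vectors $t_1,\dots,t_n$ such that
\begin{equation}\label{straight}
 t_it_j\in T+\sum_{k<i}t_kT\qquad\text{for all }i>j .
\end{equation}
Then $T$ is Koszul, and $\Lambda_k(T)$ has the character of
$\bigwedge^k(\g/\p_S)$.
\end{lemma}
\begin{pf}
The character shows that $T\supset V_1$, so $T$ generates $V$. By
(\ref{straight}) and lexicographic induction, any product of $k$ basis elements
is a combination of nondecreasing monomials of length at most $k$. By the
character of $V$ these monomials are linearly independent. Filter $V$ by the
powers of $\Te$. The quadratic algebra with generators $T$ and relations
$\Lambda_2(T)$ is spanned by the nondecreasing monomials and maps onto $\gr V$.
Hence it equals $\gr V$, and it is a PBW algebra. By Priddy's theorem
(\cite{Pr}, \cite[Chapter 4]{PP}) its Koszul complex is a resolution of $\C$.
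This complex is the associated graded complex of $V\ot\Lambda_\ast(T)$, so $T$
is Koszul. Taking Euler characteristics gives
$\sum_k(-z)^k\ch\Lambda_k(T)=\prod_{\beta\in\Psi}(1-ze^{-\beta})$.
\end{pf}

\begin{proposition}\label{existence}
In each of the cases {\upshape(L1), (L2), (L3)} there is an admissible Koszul
subspace $T$ such that $\Lambda_k=\Lambda_k(T)$ has the character of
$\bigwedge^k(\g/\p_S)$ for all $k$.
\end{proposition}
\begin{pf}
It suffices to find an admissible $T$ to which Lemma \ref{Priddy} applies. The
truncation at degree $N$ then has no effect.

\emph{The irreducible case.} The algebra $V$ has a PBW basis in Lusztig root
vectors $t_1,\dots,t_n$ indexed by $\Psi$, cf.\ \cite[Section 2]{Ta}. By the
Levendorskii--Soibelman relations \cite{LS}, for $i>j$ the product $t_it_j$ is a
combination of $t_jt_i$ and of monomials in the $t_k$ with $j<k<i$. All $t_k$
have degree one, so these monomials are quadratic. Hence $T=V_1$ satisfies
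(\ref{straight}).

\emph{Cases {\upshape(L1)} and {\upshape(L2)}.} Let $s_1<\dots<s_p$ be the
indices of the marked roots. Put
$S_k=S\cup\{\alpha_{s_1},\dots,\alpha_{s_k}\}$ and
\[
 T^{(k)}=(\ad U_q(\mathfrak l_{S_{k-1}}))F_{s_k},\qquad
 T=T^{(p)}\oplus\dots\oplus T^{(1)} .
\]
Each $\alpha_{s_k}$ has coefficient at most one in every root. So the
irreducible case applies to $T^{(k)}$, inside the component of $S_k$ containing
$\alpha_{s_k}$. In particular $T$ has the character of $\g/\p_S$. It is
$\ad\Ul$-stable, and it lies in $V$ by Lemma \ref{derivations}(i). For
$x\in T^{(j)}$, $y\in T^{(k)}$, and $j<k$, formula (\ref{copgen}) gives
\[
 xy=((\ad x_{(1)})y)\,x_{(2)}\in T^{(k)}+T^{(k)}T^{(j)} .
\]
Thus (\ref{straight}) holds if the bases of $T^{(p)},\dots,T^{(1)}$ are listed
in this order. If $p\le2$, then $T$ is admissible by Lemma \ref{admissible}.

In type $A$ put $f_{ii}=F_i$ and $f_{ji}=(\ad F_j)f_{j+1,i}$ for $j<i$. By
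(\ref{shuffle}), $f_{ji}$ is a nonzero multiple of the word $[j,j+1,\dots,i]$.
Hence the span $Y$ of $1$ and all $f_{ji}$ is stable under all $r_k$ and $r_k'$.
By Lemma \ref{derivations}(ii) the space $\Ul Y\Up$ is a right coideal. By
(\ref{comm}) and $\Up=\Ul U^+$ it is a left $\Up$-module. We claim that it
equals $\Te\Up$.

The generators with index below $s_k$ commute with those with index above
$s_k$. So $T^{(k)}$ is generated over $\ad\Ul$ by the $f_{j,s_k}$, which gives
$\Te\Up\subset\Ul Y\Up$. Conversely, $\Te\Up$ is a $\Ul$-bimodule which contains
$f_{ji}$ for $\alpha_i\notin S$. If $\alpha_i\in S$, then $f_{ii}\in\Ul$, and
for $j<i$ the element $f_{ji}$ is a combination of $F_if_{j,i-1}$ and
$f_{j,i-1}F_i$. Induction on $i$ gives $Y\subset\Te\Up$. Thus $T$ is admissible.

\emph{Case {\upshape(L3)}.} Here $V_1$ is the vector representation of
$U_q(\mathfrak{sp}_{2\ell-2})$, and $\theta$ is the only root of degree two. The
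symmetric powers of the classical vector representation are irreducible, so
\[
 V_2\cong M(-2\alpha_1)\oplus\C z,\qquad
 V_3\cong M(-3\alpha_1)\oplus(V_1\ot\C z),
\]
where $z$ has weight $-\theta$. The space $T=V_1\oplus\C z$ is admissible by
Lemma \ref{admissible}. Let $t_1,\dots,t_{n-1}$ be a basis of $V_1$ ordered by
increasing weight, and let $t_n=z$. Both $zV_1$ and $V_1z$ equal the second
summand of $V_3$. This gives (\ref{straight}) for $i=n$.

Multiplication $V_1\ot V_1\to V_2/\C z$ is the projection onto the Cartan
component $M(-2\alpha_1)$. The $R$-matrix braiding of $\Ul$ acts on this
component by a nonzero scalar, and it maps $t_i\ot t_j$ into
$\sum_{k\le j}t_k\ot V_1$. Hence $t_it_j\in\C z+\sum_{k\le j}t_kV_1$ for
$i,j<n$, which completes the proof of (\ref{straight}).
\end{pf}

\section{The relative $\Ext$ algebra}\label{ext}
Write $\Ext_S$ for extensions in $\cM_S$, and let $H_S=\Ext_S^\ast(\C,\C)$ with
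the Yoneda product. For $w\in W^S$ let $\sigma_w$ be the $U$-linear functional
on $C_\ast\ot\bar C_\ast$ which is supported on $Z(w.0)\ot\bar Z(w.0)$ and
satisfies $\sigma_w(g_{w,w})=1$.

\begin{lemma}\label{extlemma}
\begin{enumerate}
\item[(i)] $\Ext^b_S(Z(\nu),L(\lambda))$ is one-dimensional if $\nu=w.\lambda$
for some $w\in W^S$ of length $b$, and it is zero otherwise.
\item[(ii)] $\Ext^\ast_S(\C,L(\lambda))=0$ for $\lambda\ne0$. The classes
$\sigma_w\in H_S^{2l(w)}$ form a basis of $H_S$.
\item[(iii)] Let $\mathcal D$ be a differential graded $U$-module coalgebra
whose counit makes it a projective resolution of $\C$ in $\cM_S$. Then the
product on $H_S$ induced by its coproduct is the Yoneda product, and it is
commutative.
\end{enumerate}
\end{lemma}
\begin{pf}
One has $\Ext_S(Y,L(\lambda))\cong\Ext_S(Y\ot L(\lambda)^\ast,\C)$. By Lemma
\ref{tensor} the space $\Hom_U(Z(\nu)\ot\bar Z(\nu'),\C)$ has dimension
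$\delta_{\nu,\nu'}$. Apply this to the projective resolutions
$Z(\nu)\ot\bar C_\ast(\lambda)$ and $C_\ast\ot\bar C_\ast(\lambda)$ to obtain
(i) and (ii).

For (iii) let $f,f'\in\Hom_U(\mathcal D,\C)$ be cocycles of even degree. Then
$(f\ot\id)\Delta$ and $(\id\ot f')\Delta$ are chain maps lifting $f$ and $f'$.
Hence $(f\ot f')\Delta$ represents their Yoneda product in either order.
\end{pf}

The next lemma provides such coalgebras. For weight modules $X$ and $Y$, with
the weights of $X$ bounded above, the universal $R$-matrix defines a natural
$U$-linear braiding $c:X\ot Y\to Y\ot X$ satisfying the hexagon identities. It
has the form
\begin{equation}\label{braiding}
 c(x\ot y)=q^{(\mathrm{wt}\,x,\mathrm{wt}\,y)}y\ot x+\sum_ju_j^-y\ot u_j^+x
\end{equation}
with finitely many $u_j^\pm\in U^\pm$ of nonzero weight.

\begin{lemma}\label{product}
Let $T\subset V$ be admissible and Koszul, and let $\bar T\subset\bar V$ be the
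mirror image of such a subspace. Then
$\mathcal D=D_\ast(T)\ot\bar D_\ast(\bar T)$ is a bigraded coalgebra as in Lemma
{\upshape\ref{extlemma}(iii)}. One has
$\mathcal D_{a,b}\cong I(\Lambda_a\ot\bar\Lambda_b)$, and
$\mathcal D_{0,0}\cong\cU$ as coalgebras. The component of $\Delta(u\ot e)$ in
$\mathcal D_{0,0}\ot\mathcal D$ is $(u_{(1)}\cdot1)\ot(u_{(2)}\ot e)$.
\end{lemma}
\begin{pf}
Take the braided tensor product of coalgebras, with coproduct
$(\id\ot c\ot\id)(\Delta\ot\Delta)$, where $c$ carries the usual sign for graded
objects. Naturality and the hexagon identities show that this is a coassociative
and counital $U$-linear chain map. By Lemma \ref{tensor}, Proposition
\ref{coalgebra}, and the K\"unneth formula, $\mathcal D$ is a projective
resolution with the stated terms.

Let $e=x\ot\bar x$ with $x\in1\ot\Lambda_a$ and $\bar x\in1\ot\bar\Lambda_b$. By
(\ref{AW}) and (\ref{braiding}) the component of $\Delta e$ in question is
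\[
 v_0\ot c(x\ot\bar v_0)\ot\bar x=(v_0\ot\bar v_0)\ot e .
\]
The remaining claims follow by $U$-linearity.
\end{pf}

By Section \ref{general}, $H_S$ is therefore commutative for every $S$.

\begin{proposition}\label{Schubert}
There is an isomorphism of graded algebras $H_S\cong H^\ast(G/P_S,\C)$ which
maps $\sigma_w$ to a nonzero multiple of the Schubert class of $w^{-1}$.
\end{proposition}
\begin{pf}
We first reduce to $S=\emptyset$. For $w\notin W^S$ the weight $w.0$ is not
dominant for $\mathfrak l_S$, so no module in $\cM_S$ has a singular vector of
this weight. Hence the projection from the BGG resolution for $\emptyset$ to the
one for $S$, which kills the summands with $w\notin W^S$, is a chain map. The
same holds for the double complexes. It follows that the algebra map
$H_S\to H_\emptyset$ induced by the exact inclusion $\cM_S\subset\cM_\emptyset$
sends $\sigma_w$ to $\sigma_w$. On the classical side, $H^\ast(G/P_S,\C)$ is the
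subalgebra of $H^\ast(G/P_\emptyset,\C)$ spanned by the Schubert classes of the
$w^{-1}$ with $w\in W^S$.

So let $S=\emptyset$. We construct classes $c_\lambda\in H_\emptyset^2$, indexed
by weights, such that after rescaling the $\sigma_w$ with $w\neq e$
\begin{equation}\label{Chevalley}
 c_\lambda\sigma_{w'}=\sum_{w=s_\beta w'\to w'}(\lambda,\beta^\vee)\,\sigma_w .
\end{equation}
This is Chevalley's formula for $H^\ast(G/P_\emptyset,\C)$, an algebra generated
in degree two \cite{BGG}. The linear bijection matching the two bases is then
multiplicative.

\emph{Step 1.} Let $\zeta$ be a variable with $\zeta^2=0$. Replace each $Z(w.0)$
by the Verma module over $\C[\zeta]$ whose generator satisfies
\[
 K_i\tilde v_w=q^{(w.0,\alpha_i)}(1+\zeta(\lambda,\alpha_i))\tilde v_w,
\]
and leave the modules $\bar Z(w.0)$ unchanged. By Lemma \ref{tensor} the tensor
products are still induced from $U^0$. So (\ref{doublediff}) defines a
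$U[\zeta]$-linear lift $\tilde\delta$ of $\delta$. Write
$\tilde\delta^2=\zeta\chi_\lambda$. Then $\chi_\lambda$ is a $U$-linear
endomorphism of $C_\ast\ot\bar C_\ast$ of degree $-2$ which commutes with
$\delta$. Composition with $\chi_\lambda$ is Yoneda multiplication by
$c_\lambda:=\sigma_e\chi_\lambda$. By (\ref{doublediff}),
\[
 c_\lambda\sigma_{w'}=\sum_{w\to w'}a_{w,w'}(\lambda)\sigma_w
\]
for certain scalars $a_{w,w'}(\lambda)$.

\emph{Step 2.} Fix $w=s_\beta w'\to w'$. Write $y,x,\tilde v,v,\xi,\sigma$ for
$y_{w,w'}$, $x_{w,w'}$, $\tilde v_{w'}$, $v_{w'}$, $\xi_{w'}$, $\sigma_{w'}$.
Let $\Delta x=1\ot x+\sum x_j'\ot x_j''$ with $x_j'\in U^+$ of nonzero weight.
As $yv$ is singular, $x_j'y\tilde v=\zeta z_j$ for some $z_j\in Z(w'.0)$. By
(\ref{extremal}) the relevant component of $\tilde\delta^2g_{w,w}$ is, up to
sign,
\[
 (xy-yx)(\tilde v\ot\xi)=x(y\tilde v\ot\xi)-y\tilde v\ot x\xi
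 =\zeta\sum z_j\ot x_j''\xi .
\]
Invariance of $\sigma$ gives $\sigma(z\ot u\xi)=\sigma(\kappa^{-1}(u)z\ot\xi)$
for $u\in U$. Since $\sum\kappa^{-1}(x_j'')x_j'=-\kappa^{-1}(x)$, we obtain
\begin{equation}\label{coefficient}
 \kappa^{-1}(x)\,y\,\tilde v=\pm\zeta\,a_{w,w'}(\lambda)\,\tilde v
\end{equation}
with a sign independent of $\lambda$. The left side is given by the action of a
fixed element of $U^0$ on $\tilde v$. So $a_{w,w'}$ is additive in $\lambda$.

\emph{Step 3.} We show that $a_{w,w'}(\lambda)=0$ if $(\lambda,\beta)=0$. Put
$\mu=w'.0$ and $k=(\mu+\rho,\beta^\vee)>0$. Consider the Verma module with
generator $v(t)$, where
$K_iv(t)=q^{(\mu,\alpha_i)}t^{(\lambda,\alpha_i)}v(t)$. The condition that
$y(t)v(t)$ be singular, for $y(t)\in U^-$ of weight $-k\beta$, is a linear system
over $\C[t,t^{-1}]$. For almost all $j\in\Z$ the weight $\mu+\rho+j\lambda$ is
regular, and its pairing with $\beta^\vee$ is $k$. By (\ref{Verma}) the system
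has a nonzero solution for the infinitely many values $t=q^j$. Hence it has a
polynomial solution with $y(1)\ne0$. By (\ref{Verma}) again we may assume
$y(1)=y$.

Setting $t=1+\zeta$ gives a singular vector $(y+\zeta y_1)\tilde v$. The left
side of (\ref{coefficient}) is therefore $-\zeta\kappa^{-1}(x)y_1v$. It vanishes
because $x\xi$ is killed by all $F_i$, whence
\[
 \sigma(\kappa^{-1}(x)y_1v\ot\xi)=\sigma(y_1v\ot x\xi)
 =\sigma(y_1(v\ot x\xi))=0 .
\]
Thus $a_{w,w'}(\lambda)=c_{w,w'}\,(\lambda,\beta^\vee)$ for a constant
$c_{w,w'}$.

If $\beta=\alpha_i$, then $y$ and $x$ are nonzero multiples of $F_i^k$ and
$E_i^k$. The vector $E_i^kF_i^k\tilde v$ is a nonzero multiple of
$\prod_{j=0}^{k-1}(q_i^{-j}K_i-q_i^jK_i^{-1})\tilde v$. The factor with $j=k-1$
acts as $2\zeta(\lambda,\alpha_i)$, and the others act invertibly. Hence
$c_{w,w'}\ne0$ whenever $\beta$ is simple.

\emph{Step 4.} We rescale by induction on $l(w)$ so that all $c_{w,w'}$ equal
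one. Choose a simple reflection $s=s_\alpha$ with $w\to sw$, and rescale
$\sigma_w$ so that $c_{w,sw}=1$. Let $w=s_\beta w'\to w'$ with $w'\ne sw$. By
the lifting property of the Bruhat order, $w'\to sw'$ and $sw\to sw'$. The
latter arrow belongs to the root $s\beta$. A Bruhat interval of length two has
exactly two intermediate elements. So the coefficient of $\sigma_w$ in
$(c_\lambda c_{\lambda'}-c_{\lambda'}c_\lambda)\sigma_{sw'}=0$ gives
\[
 c_{w,w'}c_{w',sw'}\,\beta^\vee\wedge\alpha^\vee
 +c_{w,sw}c_{sw,sw'}\,\alpha^\vee\wedge s\beta^\vee=0 .
\]
Since $\alpha^\vee\wedge s\beta^\vee=\alpha^\vee\wedge\beta^\vee\ne0$, the
induction hypothesis yields $c_{w,w'}=1$. This proves (\ref{Chevalley}).
\end{pf}

\section{Obstructions to classical size}\label{obstructions}
\subsection{Conditions on the quantum tangent space}
The description of two-forms in the next proof is of the kind used in
\cite[Section 2]{HK06} and \cite{OS}.

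\begin{proposition}\label{conditions}
Suppose that $\B$ has a bigraded covariant differential calculus of finite order
and of classical size. Then there is a subspace $T\subset V$ with the following
properties.
\begin{enumerate}
\item[(T1)] $T$ is $\ad\Ul$-stable and has the character of $\g/\p_S$.
\item[(T2)] $\Te v_0$ is a right coideal and a $\Up$-submodule of $Z$.
\item[(T3)] For distinct $\beta,\gamma\in\Psi$ the weight $-\beta-\gamma$ occurs
in $\Lambda_2(T)$.
\end{enumerate}
\end{proposition}
\begin{pf}
Let $\sT_-,\sT_+\subset\cU$ be the images of $(\Gamma^{1,0})^\flat$ and
$(\Gamma^{0,1})^\flat$, and let $\sT=\sT_-\oplus\sT_+$. For $s\in\sT_\pm$ the
Leibniz rule and Lemma \ref{separates} give
\begin{equation}\label{Leibniz}
 \Delta s=1\ot s+\sum s'\ot s'',\quad s'\in\sT_\pm,\qquad
 \pair{s}{\omega b}=\sum\pair{s'}{\omega}\,b(s'')
\end{equation}
for $\omega\in\Gamma^1$ and $b\in\B$. The weights of $\sT_-$ do not occur in
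$\bar Z$. So the isomorphism $\cU\to\bar Z\ot Z$ of Lemma \ref{tensor} maps
$\sT_-$ into $\bar v_0\ot Z$, which is the image of $V\cdot1$. Thus
$\sT_-=T\cdot1$ with $T\subset V$, and likewise $\sT_+=\bar T\cdot1$ with
$\bar T\subset\bar V$. This gives (T1) and the coideal property in (T2).

Identify $\sT$ with $T\oplus\bar T\subset U$. By (\ref{copV}) the first formula
in (\ref{Leibniz}) holds in $\cU\ot V$ or in $\cU\ot\bar V$. If $s$ lies in
$V_d$ or $\bar V_d$, then $\sum s'\ot s''$ is the sum of $s\ot1$ and of terms in
which $s'$ has degree less than $d$. Let $\triangleleft$ be the right $U$-action
on $\Gamma$, and for $s,t\in\sT$ put
\[
 \pair{s\ot t}{\omega\ot\omega'}=
 \sum\pair{s'}{\omega}\pair{t}{\omega'\triangleleft s''}.
\]
By (\ref{Leibniz}) and coassociativity this defines a weight preserving map
\begin{equation}\label{TT}
 \sT\ot\sT\to(\Gamma^1\ot_\B\Gamma^1)^\flat
\end{equation}
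which respects the types of both factors.

We claim that (\ref{TT}) is bijective. Let $Q=\Gamma^1/\B^+\Gamma^1$, and let
$Q^d\subset Q$ be the annihilator of the elements of $\sT$ of degree less than
$d$. For $\omega\in Q^d$ and $s$ of degree at most $d$ one has
$\pair{s\ot t}{\omega\ot\omega'}=\pair s\omega\pair t{\omega'}$. This proves
injectivity. Moreover, the $Q^d$ are right $\B$-submodules, and $\B$ acts by
$\vep$ on the successive quotients. Hence
$\dim(Q\ot_\B\Gamma^1)\le(\dim Q)^2$, which proves the claim.

So $(\Gamma^2)^\flat$ is a subspace of $\sT\ot\sT$. Let $b\in\B$ vanish on
$\sT$. Then $\dif b=\sum a_i\dif b_i$ with $a_i\in\B^+$. Hence
$\sum\dif a_i\,\dif b_i=0$ in $\Gamma^2$, whereas
\[
 \Big\langle s\ot t,\sum\dif a_i\ot\dif b_i\Big\rangle
 =\sum a_i(s_{(1)})b_i(s_{(2)}t)=\pair t{\dif b\triangleleft s}=b(st).
\]
By Lemma \ref{separates}, every $\sum s_j\ot t_j\in(\Gamma^2)^\flat$ therefore
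satisfies $\sum s_jt_j\cdot1\in\sT$ in $\cU$. In particular
$(\Gamma^{2,0})^\flat\subset\Lambda_2(T)$, which gives (T3).

Finally, $(\Gamma^{1,1})^\flat\subset(T\ot\bar T)\oplus(\bar T\ot T)$ has
dimension $n^2$. It meets $T\ot\bar T$ trivially because $\cU\cong V\ot\bar V$.
So it projects onto $\bar T\ot T$, and
$\bar TT\cdot1\subset(T\bar T+T+\bar T)\cdot1$. Passing to $Z$ gives
$\bar TTv_0\subset Tv_0$. As $\bar T$ contains $E_iK_i^{-1}$ for all
$\alpha_i\notin S$, this completes (T2).
\end{pf}

\begin{lemma}\label{algebraN}
Let $T$ satisfy {\upshape(T1)} and {\upshape(T2)}. Then
$r_i(T)v_0\subset\Te v_0$ and $r_i'(T)\subset\Te$ for all $i$, and $\Te v_0$ is
a subcoalgebra of $Z$. Its dual $\sN$ is a graded right $\Ul$-module algebra
with a weight basis $\{1\}\cup\{e_\beta\mid\beta\in\Psi\}$, and $\sN$ is
generated in degree one.
\end{lemma}
\begin{pf}
The first inclusion follows from the coideal property if $\alpha_i\notin S$, and
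from Lemma \ref{derivations}(i) otherwise. The second then follows from
(\ref{comm}) and $r_i'(V)\subset V$. By Lemma \ref{derivations}(ii), $\Te v_0$
is also a left coideal.

It remains to exclude primitive elements of degree $d\ge2$. They form a
$\Ul$-module. Let $tv_0$ be a highest weight vector in it. Then $r_i'(t)=0$ for
$\alpha_i\in S$ by (\ref{comm}), and for $\alpha_i\notin S$ by primitivity.
Hence $t=0$.
\end{pf}

\subsection{Forbidden diagrams}
\begin{lemma}\label{forbidden}
No subspace $T$ satisfies {\upshape(T1)--(T3)} in any of the following cases.
\begin{enumerate}
\item[(a)] $\g$ is not of type $A$ or $C$ (nor $B_2$), so that $\theta$ is a
fundamental weight $\omega_s$, and $\alpha_s$ is among the marked roots.
\item[(b)] The type and the set of marked indices are $(C_\ell,\{2\})$ with
$\ell\ge3$, $(B_3,\{3\})$, or $(F_4,\{4\})$.
\item[(c)] They are $(G_2,\{1\})$, $(B_3,\{1,3\})$, or
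$(D_\ell,\{1,\ell-1,\ell\})$ with $\ell\ge4$.
\item[(d)] They are $(C_\ell,\{1,2\})$ or $(C_\ell,\{1,\ell\})$ with
$\ell\ge2$.
\end{enumerate}
\end{lemma}
\begin{pf}
Assume that $T$ exists. Let $\beta\ne\gamma$ be roots in $\Psi$ whose sum is not
a root and is not the sum of any other two elements of $\Psi$. By (T3), and
since $V$ is a domain, the corresponding weight vectors of $T$ then commute up to
a nonzero scalar. We use this in (a) and (b).

(a) Let $0\ne z\in T$ have weight $-\theta$. Pairing with $\theta^\vee$ shows
that the observation applies to $\theta$ and $\alpha_s$. So $zF_s=c\,F_sz$. Let
$a$ and $a'$ be maximal such that $r_s^a(z)\ne0$ and $(r_s')^{a'}(z)\ne0$. Lemma
\ref{derivations}(iii) gives
\[
 c\,q^{(\alpha_s,\theta)-a(\alpha_s,\alpha_s)}=1=
 c\,q^{a'(\alpha_s,\alpha_s)-(\alpha_s,\theta)} .
\]
Hence $a+a'=(\theta,\alpha_s^\vee)=1$. We show that $a$ and $a'$ are both
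positive.

For $i\ne s$ the weight $\theta-\alpha_i$ is not a root, so $r_i'(z)=0$ and
$r_i(z)v_0=0$ by Lemma \ref{algebraN}. Thus $r_s'(z)\ne0$. As $\sN$ is generated
in degree one, $\Delta(zv_0)$ has a nonzero component in $Z\ot V_1v_0$. Since
$\theta$ is orthogonal to $S$, the line $\C z$ is a $\Ul$-module. So the second
tensor factors of this component span a nonzero submodule of $V_1v_0$. Such a
submodule contains some $F_iv_0$ with $\alpha_i\notin S$. Then $r_i(z)v_0\ne0$,
which forces $i=s$. Thus $a,a'\ge1$, a contradiction.

(b) Here $\deg\theta=2$. Let $\gamma$ be the smallest root of degree two, and
let $0\neq z\in T$ have weight $-\gamma$. By Lemma \ref{algebraN}, every
nonempty final segment of a word occurring in $z$ has its weight in $\Psi$. This
leaves only one word. Up to a scalar, in the three cases respectively,
\[
 z=[2\,3\dots\ell\dots3\,2],\qquad z=[323],\qquad z=[43234].
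\]
Put $z'=(\ad F_1)z=F_1z-q^{(\alpha_1,\gamma)}zF_1\in T$. For each splitting
$z=[\mathbf{ab}]$ into an initial and a final segment, (\ref{shuffle}) gives
\[
 z'[\mathbf a1\mathbf b]=
 q^{(\alpha_1,|\mathbf a|)}\big(1-q^{2(\alpha_1,|\mathbf b|)}\big).
\]
This is nonzero exactly when $\mathbf b$ contains the letter $2$. By minimality
of $\gamma$ the observation applies to $\gamma$ and $\gamma+\alpha_1$. So
$zz'=c\,z'z$.

In type $C_\ell$, Lemma \ref{derivations}(iii) for $r_1'$ gives
$c=q^{(\alpha_1,\gamma)}=q^{2(\alpha_1,\alpha_2)}\ne1$. If we apply it first for
$r_2$ and then for $r_1$, both elements become nonzero multiples of $r_2(z)$.
This gives
$1=c\,q^{-(\alpha_1,\alpha_2)}q^{(\alpha_1,\gamma-\alpha_2)}=c$, a
contradiction.

In type $B_3$ apply the lemma for $r_3$. In type $F_4$ apply it for $r_4'$,
$r_4$, and $r_3$ in turn. In both cases we find that
\[
 y=[32]\quad\text{and}\quad y'=[132]+[312]
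\]
commute up to a scalar. Here $(|y|,|y'|)=0$. By (\ref{shuffle}) the word $32312$
has coefficient $1$ in both $yy'$ and $y'y$. The word $13232$ has coefficients
$1+q^{(\alpha_1,\alpha_2)}$ and $1+q^{-(\alpha_1,\alpha_2)}$, respectively. These
differ, a contradiction.

(c) There are roots of degree three, so $\sN_1^3\ne0$ by Lemma \ref{algebraN}.
Choose simple summands $A_1,A_2,A_3$ of $\sN_1$ with $A_1A_2A_3\ne0$. Let
$\beta_1$ be the smallest root belonging to $A_1$, and let $\beta_3$ be the
greatest root belonging to $A_3$. The $F_i$ with $\alpha_i\in S$ kill
$e_{\beta_1}$ and generate $A_3$ from $e_{\beta_3}$. So the submodule generated
by $e_{\beta_1}\ot A_2\ot e_{\beta_3}$ contains $e_{\beta_1}\ot A_2\ot A_3$, and
hence all of $A_1\ot A_2\ot A_3$. Thus $e_{\beta_1}e_{\beta_2}e_{\beta_3}\ne0$
for some root $\beta_2$ belonging to $A_2$. By associativity,
\begin{equation}\label{threeroots}
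 \beta_1+\beta_2,\quad\beta_2+\beta_3,\quad\beta_1+\beta_2+\beta_3
 \quad\text{are roots.}
\end{equation}

In type $G_2$ there are only two roots of degree one. So $\beta_2$ equals
$\beta_1$ or $\beta_3$, contrary to (\ref{threeroots}).

In types $B_3$ and $D_\ell$ put $k=3$ and $k=\ell-1$, respectively. Each root of
degree one has an index $j\in\{2,\dots,k\}$. It is either of the first kind,
$\epsilon_1-\epsilon_j$, or of the second kind, namely $\epsilon_j$ in type
$B_3$ and $\epsilon_j\pm\epsilon_\ell$ in type $D_\ell$. In a summand of the
first kind the smallest root has index $2$ and the greatest has index $k$. For
the second kind it is the other way round. By (\ref{threeroots}) exactly one
$\beta_i$ is of the first kind, neighbors of different kinds have equal indices,
and neighbors of the second kind have different indices. According as the root
of the first kind is $\beta_1$, $\beta_2$, or $\beta_3$, the indices are
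$(2,j,2)$, $(k,j,2)$, or $(k,j,k)$. Each case is impossible, the second because
$k\ne2$.

(d) Write $\sN_1=A\oplus A'$, where the simple summand $A$ contains
$e_{\alpha_1}$. For weight reasons $AA=0$. The roots in which both marked roots
have coefficient one belong to a single simple summand of $\sN$, and this
summand contains the submodules $AA'$ and $A'A$. So either one of them is zero or
they are equal. In both cases $A(A')^jA=0$ for all $j\ge0$. But $\alpha_1$ has
coefficient two in $\theta$. Hence $e_\theta$ does not lie in the subalgebra
generated by $\sN_1$, contrary to Lemma \ref{algebraN}.
\end{pf}

\begin{proposition}\label{necessity}
If a subspace $T$ satisfies {\upshape(T1)--(T3)}, then one of
{\upshape(L1), (L2), (L3)} holds.
\end{proposition}
\begin{pf}
Let $J\subset\pi$ be a connected subdiagram containing a marked root. By Lemma
\ref{derivations}(i), the part of $T$ with weights in $\Z J$ satisfies
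(T1)--(T3) for the pair $(J,S\cap J)$. So no subdiagram is listed in Lemma
\ref{forbidden}.

In types $D$ and $E$, every simple root with coefficient at least two in
$\theta$ is the root $\alpha_s$ of (a) for some subdiagram of type $D$ or $E$.
Hence all marked roots have coefficient one. Three such roots exist only in type
$D$, and (c) excludes that all three are marked. So (L2) holds.

In type $B_\ell$, $\ell\ge3$, case (a) excludes $\alpha_2,\dots,\alpha_{\ell-1}$.
Then (b) and (c) for the subdiagram $B_3$ exclude $\alpha_\ell$. So (L2) holds.

In type $F_4$, case (a) excludes $\alpha_1$ and, through the subdiagram $B_3$,
also $\alpha_2$. Then (b) excludes first $\alpha_3$ and next $\alpha_4$. In type
$G_2$, case (a) excludes $\alpha_2$, and then (c) excludes $\alpha_1$.

In type $C_\ell$, $\ell\ge2$, (L2) holds if only $\alpha_\ell$ is marked.
Otherwise let $k<\ell$ be maximal such that $\alpha_k$ is marked. By (d) for the
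subdiagram $\{\alpha_k,\dots,\alpha_\ell\}$, the root $\alpha_\ell$ is not
marked. If $k\ge2$, the subdiagram $\{\alpha_{k-1},\dots,\alpha_\ell\}$ is listed
in (b) or (d). So $k=1$ and (L3) holds.
\end{pf}

\section{$q$-Differential forms on arbitrary flag manifolds}\label{forms}
\subsection{The calculus of a Koszul subspace}
\begin{proposition}\label{calculus}
Let $T$, $\bar T$, and $\mathcal D$ be as in Lemma {\upshape\ref{product}}. Then
$\Gamma(T,\bar T)=\mathcal D^\circ$ is a finite dimensional bigraded covariant
differential calculus of finite order over $\B$. One has
$(\Gamma^{a,b})^\flat\cong\Lambda_a\ot\bar\Lambda_b$, and the quantum tangent
space is $(T\oplus\bar T)\cdot1$. The total complexes of $\Gamma(T,\bar T)$ and
$\Omega$ are homotopy equivalent as complexes of $\C_q[G]$-comodules.
\end{proposition}
\begin{pf}
By Lemma \ref{product}, $\Gamma=\mathcal D^\circ$ is a bigraded differential
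comodule algebra with $\Gamma^0=\B$, and its left $\B$-module structure is
(\ref{leftmodule}). So Section \ref{duals} gives
$(\Gamma^{a,b})^\flat\cong\Lambda_a\ot\bar\Lambda_b$. This space is zero if
$a>N$ or $b>N$.

Let $k\ge1$ and $E=\bigoplus_{a+b=k}\Lambda_a\ot\bar\Lambda_b$. The differential
$\delta$ is injective on $1\ot E$. Indeed, write
$\mathcal D=(V\ot\Lambda)\ot(\bar V\ot\bar\Lambda)$. The components of $e\in E$
with $a\ge1$ can be read off from the part of $\delta e$ in
$(V^+\ot\Lambda)\ot(1\ot\bar\Lambda)$, and symmetrically for $b\ge1$. By Lemma
\ref{separates}, restriction to $1\ot E$ therefore maps $\dif\Gamma^{k-1}$ onto
$E^\ast$. Takeuchi's equivalence gives $\Gamma^k=\B\,\dif\Gamma^{k-1}$. By
induction $\Gamma$ is generated by $\B$ and $\dif\B$. For $k=1$ one has
$\delta(1\ot E)=(T\oplus\bar T)\cdot1$, and this is the quantum tangent space.

Finally, $\mathcal D$ and $C_\ast\ot\bar C_\ast$ are projective resolutions of
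$\C$ in $\cM_S$. They are thus homotopy equivalent, and so are their locally
finite duals.
\end{pf}

\subsection{The main theorems}
Recall that $\g$ is any complex simple Lie algebra, that $S\subsetneq\pi$ is
arbitrary, and that $q\in\C^\times$ is not a root of unity. Put
$\Gamma_S=\Gamma(T_S,\bar T_S)$.

\begin{theorem}\label{main}
The algebra $\Gamma_S$ is a finite dimensional bigraded covariant differential
calculus of finite order over $\C_q[G/L_S]$. There is a covariant, left
$\B$-linear surjection of double complexes
\[
 \iota:\Gamma_S^{\ast,\ast}\to\Omega^{\ast,\ast}
\]
which is a covariant homotopy equivalence of total complexes. It is bijective if
and only if $G/P_S$ is irreducible. In that case $\Gamma_S$ is the calculus of
Heckenberger and Kolb.
\end{theorem}
\begin{pf}
The first statement follows from Lemmas \ref{admissible} and \ref{Backelin} and
Proposition \ref{calculus}. Let $\iota$ be the transpose of
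$\phi\ot\bar\phi:C_\ast\ot\bar C_\ast\to\mathcal D$, with $\phi$ as in Lemma
\ref{comparison}. Under the isomorphisms of Lemma \ref{tensor}, the map
$\phi\ot\bar\phi$ is induced by injective, hence split, $\Ul$-module maps. So
$\iota$ is surjective and left $\B$-linear. As a morphism of projective
resolutions lifting the identity of $\C$, the map $\phi\ot\bar\phi$ is a homotopy
equivalence. The criterion for bijectivity follows from Lemma \ref{comparison}.

In the irreducible case, \cite[Theorem 7.14]{HK} identifies $\Omega$ with the
calculus of \cite{HK06}. A left $\B$-linear chain map between calculi which is
the identity on $\B$ preserves all products $b_0\,\dif b_1\cdots\dif b_k$. It is
therefore multiplicative.
\end{pf}

\begin{theorem}\label{cohomology}
For $\Gamma=\Gamma_S$, and more generally for each calculus of Proposition
{\upshape\ref{calculus}}, there is an isomorphism of graded algebras
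\[
 H^\ast(\Gamma,\dif)\cong H^\ast(G/P_S,\C).
\]
In particular this holds for the calculi of Heckenberger and Kolb.
\end{theorem}
\begin{pf}
By (\ref{PW}) the cohomology is
$\bigoplus_\lambda L(\lambda)^\ast\ot\Ext_S^\ast(\C,L(\lambda))$. By Lemma
\ref{extlemma}(ii) and (iii) this is the algebra $H_S$. Now apply Proposition
\ref{Schubert}.
\end{pf}

\begin{theorem}\label{classification}
The algebra $\C_q[G/L_S]$ has a bigraded covariant differential calculus of
finite order and of classical size if and only if one of
{\upshape(L1), (L2), (L3)} holds. In these cases the calculus can be chosen so
that its total complex is covariantly homotopy equivalent to that of $\Omega$,
its cohomology algebra is $H^\ast(G/P_S,\C)$, and
\[
 \dim H^b(\Gamma^{a,\ast},\bar\partial)=
 \delta_{a,b}\,\big|\{w\in W^S\mid l(w)=a\}\big| .
\]
\end{theorem}
\begin{pf}
Necessity follows from Propositions \ref{conditions} and \ref{necessity}.
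Conversely, apply Proposition \ref{existence} for $q$ and for $q^{-1}$ to obtain
$T$ and $\bar T$. By Proposition \ref{calculus} and Theorem \ref{cohomology},
only the last formula remains to be checked for $\Gamma(T,\bar T)$.

The complex $D_a\ot\bar D_\ast$ is a projective resolution of $D_a=D_a(T)$. Hence
\[
 H^b(\Gamma^{a,\ast},\bar\partial)\cong
 \bigoplus_\lambda L(\lambda)^\ast\ot\Ext^b_S(D_a,L(\lambda)).
\]
The module $D_a$ has a filtration with one factor $Z(\nu)$ for each simple
summand $M(\nu)$ of $\bigwedge^a(\g/\p_S)$. We use an observation of B.~Kostant
\cite{Ko}. One has $e^\rho\prod_{\beta\in R^+}(1+e^{-\beta})=\ch L(\rho)$. So
for dominant $\lambda$ and $w\in W^S$ the module $M(w.\lambda)$ occurs in
$\bigwedge^a(\g/\p_S)$ only if $\lambda=0$ and $l(w)=a$, and then it occurs
exactly once. Lemma \ref{extlemma}(i) now gives the formula.
\end{pf}

\section{Appendix: Commonly used notation}
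\begin{tabbing}
\hspace*{4cm}\=\kill
Section \ref{prel}:\\
$\Psi$, $n$, $\deg$\>roots of the nilradical, their number, their degree\\
$V$, $\bar V$\>quantized nilradicals\\
$r_i$, $r_i'$, $[\mathbf i]$\>skew derivations and words\\
$Z(\lambda)$, $\bar Z(\lambda)$\>generalized Verma modules and their opposites\\
$C_\ast$, $\bar C_\ast$\>BGG resolution of $\C$ and its opposite\\
$m$, $N$\>maximal order of a BGG operator, $\sum_{\beta\in\Psi}\deg\beta$\\[2mm]
Section \ref{induced}:\\
$I(E)$, $\cU$\>$U\ot_{\Ul}E$ and $U\ot_{\Ul}\C$\\
$Y^\circ$, $\Theta^\flat$\>locally finite dual, $(\Theta/\B^+\Theta)^\ast$\\
$\Omega^{a,b}$\>$(C_a\ot\bar C_b)^\circ$\\[2mm]
Sections \ref{resolutions}--\ref{forms}:\\
$B_\ast$, $D_\ast(T)$\>relative bar complex, subcoalgebra attached to $T$\\
$\Lambda_k(T)$, $\Lambda_k$\>Koszul spaces, their parts of degree at most $N$\\
$H_S$, $\sigma_w$\>$\Ext^\ast_S(\C,\C)$ and its basis\\
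$T_S$, $\Gamma_S$\>$V_1\oplus\dots\oplus V_m$ and its calculus
\end{tabbing}

\end{document}
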